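\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{exam}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\qf}[1]{\langle #1\rangle}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\ol}{\overline}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}

\title[Vishik equivalence and its weak variants]{Vishik equivalence of quasilinear $p$-forms and its weak variants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two quasilinear $p$-forms of equal dimension over a field $F$ of
characteristic $p$ are Vishik equivalent if their defects agree over all
extensions of $F$, and weakly Vishik equivalent if they agree over all
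fields $F(\sqrt[p]{a})$. Zemkov\'a asked whether Vishik equivalent forms
are similar. For every odd $p$, we determine the fields for which this is
true. In particular, it fails for $p=3$, already in dimension $3$. For
$p=2$, we show that weak Vishik equivalence implies similarity if and only
if $[F:F^2]\leq 8$. Moreover, in every even dimension $n\geq 8$,
$n\neq 10$, we construct nonsimilar totally singular quadratic forms whose
defects agree over every extension that does not contain a prescribed
separable quadratic extension. We also show that a single value of the
defect of a $p$-form can force a field to contain any prescribed finite
separable extension. The question for full Vishik equivalence in
characteristic $2$ is not settled here.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Vishik, two quadratic forms of the same dimension over a
field of characteristic not $2$ define quadrics with isomorphic motives
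exactly when their Witt indices agree over every field extension (see
\cite{v}, \cite{k}). Similar forms clearly have this property. Izhboldin
proved the converse in odd dimension, and he gave counterexamples in even
dimensions from $8$ on \cite{i1}, \cite{i2}.

The condition on Witt indices has a counterpart for quasilinear $p$-forms,
that is, for forms $a_1x_1^p+\ldots+a_nx_n^p$ over a field $F$ of
characteristic $p$. For $p=2$, these are the totally singular quadratic
forms. The zeros of such a form $\phi$ constitute a vector space whose
dimension $i_d(\phi)$ is called the defect. Zemkov\'a \cite{z1} calls two
forms $\phi$ and $\psi$ of the same dimension \emph{Vishik equivalent} if
\begin{equation}\label{vishik}
i_d(\phi_E)=i_d(\psi_E)
\end{equation}
for all field extensions $E/F$, and \emph{weakly Vishik equivalent} if this
holds for the fields $E=F(\sqrt[p]{a})$, $a\in F$. She asks whether Vishik
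equivalent forms must be similar. She shows that they need not be, by
examples which to our knowledge all have $p>3$, and she obtains a positive
answer for several families of totally singular quadratic forms.

We first complete the picture in odd characteristic. By Theorem
\ref{oddfields}, Vishik equivalence implies similarity over a field $F$ of
characteristic $p>2$ if and only if $F$ is perfect or $p=[F:F^3]=3$. The
new case is $p=3$. Here the forms
$$\qf{1,\,a(1+b),\,a^2(1-b)}\quad\mbox{and}\quad
\qf{1,\,a(1-b),\,a^2(1+b)}$$
are a counterexample whenever $a,b$ are $3$-independent. More generally,
Theorem \ref{odddim} provides counterexamples in all dimensions
$n\not\equiv\pm1\bmod p$.

In characteristic $2$, we do not decide the original question. What we show
is that similarity does not follow once Eq.~\ref{vishik} is restricted to
any of several large classes of extensions. Weak Vishik equivalence implies
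similarity over $F$ if and only if $[F:F^2]\leq 8$ (Theorem \ref{weak}). It
does not help to admit all fields that are generated by a bounded number of
elements over a separable extension of $F$ (Theorem \ref{depth}). Nor does
it help to admit all purely inseparable extensions. For instance, the forms
\begin{equation}\label{introex}
\begin{split}
&\qf{1,a,b,ab,\,u,\,v,\,au+bv,\,bu+(a+b)v},\\
&\qf{1,a,b,ab,\,u,\,v,\,(a+b)u+bv,\,bu+av}
\end{split}
\end{equation}
over $\FF_2(a,b,u,v)$ are not similar, although they satisfy
Eq.~\ref{vishik} for \emph{every} extension $E$ that does not contain
$\FF_4$. Theorem \ref{twist} gives such pairs in all even dimensions
$n\geq 8$ other than $10$.

This last phenomenon may be unexpected, because a separable extension by
itself never changes the defect. It can, however, make new purely
inseparable extensions available. In Theorem \ref{detect}, we show for all
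$p$ that any finite separable extension can be detected in this way. It
follows that the full splitting pattern of a $p$-form, as studied in
\cite{z2}, cannot in general be computed from the purely inseparable
extensions of the base field.

Our constructions have relatives in other settings. The use of the graph of
a derivation in \S~4 is an inseparable analogue of the fact that the graphs
of different generators of a cyclic Galois group define the same linear set
in finite geometry (see \cite{cz}). The exchange of two summands in \S~5
resembles the even-dimensional examples of Izhboldin, and its
$8$-dimensional case is an analogue of the nonsimilar half-neighbors of
Hoffmann \cite{h-half}.

The paper is arranged as follows. In \S~2, we translate the problem into
one about subspaces of $F^{1/p}$. All our examples are subforms of
multiples of quasi-Pfister forms, and \S~3 contains a formula for their
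defects. Odd characteristic is the subject of \S~4, and weak Vishik
equivalence in characteristic $2$ that of \S~5. The results involving
separable extensions are proved in \S~6.

\section{Quasilinear forms and their root spaces}

A general reference for quasilinear $p$-forms, or $p$-forms for short, is
\cite{h-diag}. All fields have characteristic $p>0$. We write
$\qf{a_1,\ldots,a_n}$ for the $p$-form $\sum a_ix_i^p$. Forms $\phi,\psi$
over $F$ are similar if $\psi\cong c\phi$ for some $c\in F^*$, and $\phi$
is anisotropic if $i_d(\phi)=0$.

The \emph{root space} of $\phi=\qf{a_1,\ldots,a_n}$ is the $F$-subspace
$$R(\phi)=F\sqrt[p]{a_1}+\ldots+F\sqrt[p]{a_n}$$
of $F^{1/p}$. For any extension $E/F$, we regard $F^{1/p}$ as a subfield of
$E^{1/p}$. If $V$ is a finite-dimensional $F$-subspace of $F^{1/p}$, we
denote its $E$-span in $E^{1/p}$ by $EV$, and we put
$$d_E(V)=\dim_E EV.$$
Two subspaces $V,W$ of $F^{1/p}$ are called similar if $W=\lambda V$ for
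some nonzero $\lambda\in F^{1/p}$. The following dictionary is well known.

\begin{prop}\label{dict}
Let $\phi$ and $\psi$ be $p$-forms of dimension $n$ over $F$.
\begin{enumerate}
\item[(i)] $i_d(\phi_E)=n-d_E(R(\phi))$ for every extension $E/F$.
\item[(ii)] $\phi$ and $\psi$ are similar if and only if $R(\phi)$ and
$R(\psi)$ are similar.
\item[(iii)] Every finite-dimensional $F$-subspace of $F^{1/p}$ is the root
space of an anisotropic $p$-form, which is unique up to isometry.
\end{enumerate}
\end{prop}

\begin{proof}
The form $\phi_E$ is the $p$-th power of the $E$-linear map
$E^n\to E^{1/p}$, $(x_i)\mapsto\sum x_i\sqrt[p]{a_i}$, whose image is
$ER(\phi)$. This gives (i). Two linear maps $F^n\to F^{1/p}$ differ by an
automorphism of $F^n$ if and only if they have the same image, and
$R(c\phi)=\sqrt[p]{c}\,R(\phi)$. This gives (ii) and (iii).
\end{proof}

If $T$ is a field and $\beta_1,\ldots,\beta_l\in T^{1/p}$, we call the
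$\beta_i$ \emph{independent over $T$} if
$[T(\beta_1,\ldots,\beta_l):T]=p^l$. This means that the $\beta_i^p$ are
$p$-independent in $T$. Independence is preserved when $T$ is replaced by a
separable extension, algebraic or not. Note that $F^{1/p}$ contains $l$
independent elements if and only if $[F:F^p]\geq p^l$.

\begin{lem}\label{drop}
Let $T\subseteq F^{1/p}$ be a finite extension of $F$, let $E_0/F$ be a
separable extension, and let $E=E_0(x_1,\ldots,x_s)$ be any extension of
$E_0$ generated by $s$ elements. Then $[T:F]\leq p^s[ET:E]$.
\end{lem}

\begin{proof}
Write $T=F(\sqrt[p]{a_1},\ldots,\sqrt[p]{a_m})$. For any extension $K/F$,
we have $[KT:K]=p^e$, where $e$ is the dimension of the span of the $da_i$
in the space $\Omega_K$ of absolute differentials
\cite[Th.~26.5]{m}. For $K=E_0$, this degree equals $[T:F]$. So it suffices
to show that for $K'=K(x)$, the kernel of
$\Omega_K\otimes_KK'\to\Omega_{K'}$ has dimension at most $1$. The map is
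injective if $x$ is transcendental. If $x$ has minimal polynomial
$h\in K[t]$, then $\Omega_{K'}$ is the quotient of
$(\Omega_K\otimes_KK')\oplus K'dt$ by the span of the single element $dh$.
\end{proof}

\section{Subforms of multiples of quasi-Pfister forms}

The root spaces of quasi-Pfister forms are the finite extensions $T$ of $F$
inside $F^{1/p}$, and those of their multiples are $T$-vector spaces. We
will consider subspaces that lie between two $T$-vector spaces.

\begin{notation}\label{nota}
Let $T\subseteq F^{1/p}$ be a finite extension of $F$, let $\beta_0=1$, and
let $\beta_1,\ldots,\beta_l\in F^{1/p}$ be independent over $T$. For some
$0\leq j\leq l$, let
$$U=T\beta_0+\ldots+T\beta_{j-1}.$$
Thus $U=0$ if $j=0$, and $1\in U$ otherwise. Let $M$ be a $T$-vector space
together with a $T$-linear isomorphism
$\iota:M\to T\beta_j+\ldots+T\beta_l$. To each $F$-subspace $X$ of $M$, we
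attach the space
$$V(X)=U\oplus\iota(X)\subseteq F^{1/p},$$
whose dimension is $j[T:F]+\dim_FX$.

For an extension $E/F$, let $T_E$ be the field $ET$ and put
$M_E=T_E\otimes_TM$. Let $\iota_E:M_E\to E^{1/p}$ be the $T_E$-linear
extension of $\iota$, and let
$$\Lambda_E=\iota_E^{-1}(EU).$$
Since $EU$ is a $T_E$-vector space, $\Lambda_E$ is a $T_E$-subspace of
$M_E$. It does not depend on $X$. We write $EX$ for the $E$-span of $X$ in
$M_E$. If $[T_E:E]=[T:F]$, then $M_E=E\otimes_FM$ and $EX=E\otimes_FX$.
\end{notation}

\begin{lem}\label{formula}
In the situation of \ref{nota}, every extension $E/F$ satisfies
$$d_E(V(X))=d_E(U)+\dim_E\,(EX+\Lambda_E)/\Lambda_E.$$
\end{lem}

\begin{proof}
We have $EV(X)=EU+\iota_E(EX)$, and $\iota_E$ induces an injection of
$M_E/\Lambda_E$ into $E^{1/p}/EU$.
\end{proof}

The next lemma will be used to rule out similarity when $p$ is odd.

\begin{lem}\label{nonsim}
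In the situation of \ref{nota}, let $p$ be odd, and let $X,Y$ be
$F$-subspaces of $M$ each of which spans $M$ over $T$. If
$V(Y)=\lambda V(X)$ with $\lambda\in F^{1/p}$, then $\lambda\in T^*$ and
$Y=\lambda X$.
\end{lem}

\begin{proof}
The $T$-span of both $V(X)$ and $V(Y)$ is $S=T\beta_0+\ldots+T\beta_l$.
Hence $\lambda S=S$. As $1\in S$, we can write $\lambda=\sum t_i\beta_i$
with $t_i\in T$. If $l\geq 1$, then $\lambda\beta_1\in S$. Since $p>2$, the
products $\beta_i\beta_1$ with $1\leq i\leq l$ are linearly independent
over $T$ modulo $S$. So $t_i=0$ for $i\geq 1$, and $\lambda\in T^*$ in all
cases. Then $\lambda V(X)=V(\lambda X)$, and thus $Y=\lambda X$.
\end{proof}

\section{Vishik equivalence in odd characteristic}

\begin{theorem}\label{odddim}
Let $p$ be odd, and let $n\geq 2$ be an integer with
$n\not\equiv\pm1\bmod p$. If $[F:F^p]\geq p^{\lfloor n/p\rfloor+1}$, then
there are anisotropic $p$-forms of dimension $n$ over $F$ that are Vishik
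equivalent but not similar.
\end{theorem}

\begin{proof}
Write $n=jp+i$ with $j\geq 0$ and with $2\leq i\leq p-2$ or $i=p$. We use
\ref{nota} with this $j$ and with a field $T=F(\alpha)$ of degree $p$. By
Proposition \ref{dict} and Lemmas \ref{formula} and \ref{nonsim}, it is
enough to find $i$-dimensional $F$-subspaces $X,Y$ of a suitable $M$, both
spanning $M$ over $T$, such that
\begin{enumerate}
\item[(a)] for each $E/F$, the images of $EX$ and $EY$ in $M_E/\Lambda_E$
have the same dimension;
\item[(b)] $Y\neq\lambda X$ for all $\lambda\in T^*$.
\end{enumerate}
If $\alpha\in E$, then $T_E=E$, so $EX=M_E=EY$ and (a) holds. Hence, in
checking (a), we may assume that $[T_E:E]=p$. Then $EX$ and $EY$ both have
dimension $i$, and (a) is clear if $\Lambda_E$ is $0$ or $M_E$.

\medskip

\noindent\emph{The case $2\leq i\leq p-2$.} We take $M=T$ and $l=j$, so
that $j+1=\lfloor n/p\rfloor+1$ independent elements are needed. Condition
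(a) holds for any $X,Y$, because $M_E$ has dimension $1$ over $T_E$. Let
$X$ be spanned by $1,\alpha,\ldots,\alpha^{i-1}$, and $Y$ by
$1,\alpha,\ldots,\alpha^{i-2},\alpha^i$. Since $i+1<p$, we find
$$\dim(X\cap\alpha X)=i-1,\qquad\dim(Y\cap\alpha Y)=i-2.$$
These dimensions do not change under scaling, which proves (b).

\medskip

\noindent\emph{The case $i=p$.} We take $M=T\times T$ and $l=j+1$, so that
$j+2=n/p+1$ independent elements are needed. Let $D$ be the $F$-derivation
of $T$ with $D\alpha=\alpha$, and put
$$X=\{(x,Dx)\,|\,x\in T\},\qquad Y=\{(x,-Dx)\,|\,x\in T\}.$$
These spaces span $M$ over $T$, as one sees by taking $x=1$ and $x=\alpha$.

If $[T_E:E]=p$, then $D$ extends to an $E$-derivation of $T_E$ with kernel
$E$, and $EX$, $EY$ are the graphs of $D$ and $-D$ on $T_E$. For (a), we
must show that they meet each $T_E$-line of $M_E$ in spaces of equal
dimension. Both meet $0\times T_E$ trivially. Every other line is the graph
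of multiplication by some $m\in T_E$, and the two intersections are then
isomorphic to
$$S_\pm=\{x\in T_E\,|\,Dx=\pm mx\}.$$
The quotient of two nonzero elements of $S_+$ is killed by $D$, so
$\dim_ES_+\leq 1$, and likewise $\dim_ES_-\leq 1$. A nonzero $x$ lies in
$S_+$ if and only if $x^{-1}$ lies in $S_-$. Hence the two dimensions
agree.

Finally, suppose that $Y=\lambda X$ with $\lambda\in T^*$. Then
$\lambda Dx=-D(\lambda x)$ for all $x\in T$. Taking $x=1$ gives
$D\lambda=0$, and taking $x=\alpha$ then gives $2\lambda\alpha=0$. This
contradiction proves (b).
\end{proof}

\begin{exam}\label{oddex}
Let $p$ be odd and let $a,b\in F$ be $p$-independent. For $n=p$,
$\alpha^p=a$ and $\beta_1^p=b$, the proof yields the forms
\begin{gather*}
\qf{1,\,a(1+b),\,a^2(1+2b),\ldots,a^{p-1}(1+(p-1)b)},\\
\qf{1,\,a(1-b),\,a^2(1-2b),\ldots,a^{p-1}(1-(p-1)b)}.
\end{gather*}
For $p=3$, this is the pair from the introduction.
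\end{exam}

If $T/F$ is a finite field extension and $f:T\to F$ is a nonzero linear
functional, then every functional on $T$ is of the form
$x\mapsto f(\lambda x)$. Hence $T^*$ acts transitively on the
$F$-hyperplanes of $T$. We will use this twice.

\begin{theorem}\label{oddfields}
Let $F$ be a field of odd characteristic $p$. The following are equivalent.
\begin{enumerate}
\item[(i)] Any two Vishik equivalent $p$-forms over $F$ are similar.
\item[(ii)] $F$ is perfect, or $p=3$ and $[F:F^3]=3$.
\end{enumerate}
\end{theorem}

\begin{proof}
If (ii) holds, then $[F^{1/p}:F]\leq 3$. Each nonzero proper subspace of
$F^{1/p}$ is then a line or a hyperplane, so subspaces of equal dimension
are similar. Now (i) follows from Proposition \ref{dict}.

If (ii) fails, apply Theorem \ref{odddim} with $n=2$ if $p\geq 5$, and with
$n=3$ if $p=3$.
\end{proof}

\section{Weak Vishik equivalence in characteristic $2$}

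In this section, $p=2$. The change of sign used above is no longer
available. We replace it by the conjugation of a quadratic \'etale
$F$-algebra $A$, that is, of $A=F\times F$ or of a separable quadratic
field extension. We denote this conjugation, and its extension to any
$K\otimes_FA$, by $z\mapsto\ol z$. The norm of $z\in K\otimes_FA$ is
$N(z)=z\ol z\in K$.

\begin{prop}\label{exchange}
In the situation of \ref{nota}, let $p=2$ and $M=T\otimes_FA$, and let $X$
be an $A$-submodule of $M$. Let $E/F$ be an extension. Then
$$d_E(V(X))=d_E(V(\ol X)),$$
except possibly when $\Lambda_E$ is a line spanned by an element of norm
$0$.
\end{prop}

\begin{proof}
We have $M_E=T_E\otimes_FA$. The spaces $EX$ and $E\ol X$ are conjugate to
each other, and both are modules over $E\otimes_FA$. By Lemma
\ref{formula}, it suffices to find a $T_E$-linear automorphism of $M_E$
that preserves $\Lambda_E$ and maps $EX$ onto $E\ol X$. If $\Lambda_E$ is
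$0$ or $M_E$, then the conjugation will do.

Now let $\Lambda_E=T_Ez$ with $N(z)\neq 0$, so that $z$ is a unit. Consider
the automorphism
$$\rho:M_E\to M_E,\qquad\rho(x)=z^2\,\ol x.$$
It preserves $\Lambda_E$, because $\rho(z)=N(z)z$. Squaring is additive and
maps $T_E$ into $E$, so $z^2$ and $z^{-2}$ lie in $E\otimes_FA$. Therefore
$\rho(EX)=z^2E\ol X=E\ol X$.
\end{proof}

\begin{cor}\label{split}
Let $T\subseteq F^{1/2}$ be a finite extension of $F$, let
$\beta,\beta'\in F^{1/2}$ be independent over $T$, and let $P,Q$ be
$F$-subspaces of $T$. Put
$$V=T+P\beta+Q\beta',\qquad W=T+Q\beta+P\beta'.$$
Then for each extension $E/F$,
$$d_E(V)-d_E(W)=
\begin{cases}
d_E(Q)-d_E(P)&\mbox{if $\beta\in ET$ and $\beta'\notin ET$,}\\
d_E(P)-d_E(Q)&\mbox{if $\beta\notin ET$ and $\beta'\in ET$,}\\
0&\mbox{otherwise.}
\end{cases}$$
\end{cor}

\begin{proof}
Take $U=T$, $A=F\times F$, $\iota(x,y)=x\beta+y\beta'$ and $X=P\times Q$.
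Then $V=V(X)$ and $W=V(\ol X)$. The lines of norm $0$ in $T_E\times T_E$
are the two axes. We have $\Lambda_E=T_E\times 0$ exactly in the first case
of the statement, and $\Lambda_E=0\times T_E$ exactly in the second. In
these cases, the formula follows from Lemma \ref{formula}. In all others,
it follows from Proposition \ref{exchange}.
\end{proof}

Iterating this construction, we obtain forms that can only be told apart by
extensions with many generators.

\begin{theorem}\label{depth}
Let $s\geq 1$, and let $F$ be a field of characteristic $2$ with
$[F:F^2]\geq 2^{2s+2}$. There are anisotropic totally singular quadratic
forms $\phi,\psi$ of dimension $2^{2s+1}$ over $F$ with the following
properties.
\begin{enumerate}
\item[(i)] $i_d(\phi_E)=i_d(\psi_E)$ for every field $E$ that is generated
by $s$ elements over a separable (not necessarily algebraic) extension of
$F$.
\item[(ii)] $i_d(\phi_E)\neq i_d(\psi_E)$ for some field
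$E=F(\sqrt{c_0},\ldots,\sqrt{c_s})$ with $c_i\in F$.
\end{enumerate}
In particular, $\phi$ and $\psi$ are weakly Vishik equivalent, but they are
neither Vishik equivalent nor similar.
\end{theorem}

\begin{proof}
Choose $\beta_0,\beta_0',\ldots,\beta_s,\beta_s'\in F^{1/2}$ that are
independent over $F$. (In this proof, we drop the convention $\beta_0=1$.)
Put $T_i=F(\beta_0,\beta_0',\ldots,\beta_i,\beta_i')$. Define subspaces
$V_i,W_i$ of $T_i$ by $V_0=F+F\beta_0$, $W_0=F+F\beta_0'$ and
\begin{align*}
V_i&=T_{i-1}+V_{i-1}\beta_i+W_{i-1}\beta_i',\\
W_i&=T_{i-1}+W_{i-1}\beta_i+V_{i-1}\beta_i'.
\end{align*}
As $[T_i:F]=2^{2i+2}$, both spaces have dimension $2^{2i+1}$. Let
$\phi,\psi$ be the anisotropic forms with root spaces $V_s,W_s$, and write
$$\Delta_i(E)=d_E(V_i)-d_E(W_i).$$

(i) By Lemma \ref{drop}, it suffices to show that
\begin{equation}\label{ind}
[T_i:F]\leq 2^i[ET_i:E]\quad\Longrightarrow\quad\Delta_i(E)=0.
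\end{equation}
For $i=0$, the hypothesis says that $[ET_0:E]=4$, and then
$d_E(V_0)=d_E(W_0)=2$. Let $i\geq 1$, and assume the hypothesis of
Eq.~\ref{ind}. By Corollary \ref{split}, we only have to consider the case
where exactly one of $\beta_i,\beta_i'$ lies in $ET_{i-1}$. Then
$\Delta_i(E)=\pm\Delta_{i-1}(E)$ and $[ET_i:ET_{i-1}]=2$. It follows that
$$[T_{i-1}:F]=\tfrac14[T_i:F]\leq 2^{i-2}[ET_i:E]=2^{i-1}[ET_{i-1}:E],$$
so $\Delta_{i-1}(E)=0$ by induction.

(ii) Let $E=F(\beta_0,\ldots,\beta_s)$. Then $\Delta_0(E)=1-2=-1$. For
$1\leq i\leq s$, we have $\beta_i\in ET_{i-1}$ and
$\beta_i'\notin ET_{i-1}$, so $\Delta_i(E)=-\Delta_{i-1}(E)$ by Corollary
\ref{split}. Hence $\Delta_s(E)=\pm1$.
\end{proof}

\begin{exam}
For $s=1$ and $2$-independent elements $a,b,u,v\in F$, the forms are
$$\qf{1,a,b,ab}\perp u\qf{1,a}\perp v\qf{1,b},\qquad
\qf{1,a,b,ab}\perp u\qf{1,b}\perp v\qf{1,a}.$$
Their defects agree over all simple extensions of $F$ and over the function
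fields of all integral hypersurfaces over $F$. Over $F(\sqrt a,\sqrt u)$,
the defects are $4$ and $5$.
\end{exam}

\begin{theorem}\label{weak}
Let $F$ be a field of characteristic $2$. The following are equivalent.
\begin{enumerate}
\item[(i)] Any two weakly Vishik equivalent totally singular quadratic
forms over $F$ are similar.
\item[(ii)] Any two weakly Vishik equivalent totally singular quadratic
forms over $F$ are Vishik equivalent.
\item[(iii)] $[F:F^2]\leq 8$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (i) implies (ii), and (ii) implies (iii) by Theorem \ref{depth}
with $s=1$. The remaining implication only involves forms of small
dimension, of the kind treated in \cite{z1}. We include a direct proof.

Put $L=F^{1/2}$ and assume that $[L:F]\leq 8$. Let $V,W\subseteq L$ be the
root spaces of two weakly Vishik equivalent forms. Taking $a=1$ in the
definition shows that $\dim V=\dim W$. For $\lambda\in L\setminus F$, we
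have $F(\lambda)V=V+\lambda V$. Hence
\begin{equation}\label{ratio}
\dim(V\cap\lambda V)=\dim(W\cap\lambda W)
\quad\mbox{for all $\lambda\in L^*$.}
\end{equation}
We show that Eq.~\ref{ratio} forces $V$ and $W$ to be similar.

Choose a nonzero functional $f:L\to F$, and take orthogonal complements
with respect to the form $f(xy)$. Then
$(\lambda V)^\perp=\lambda^{-1}V^\perp=\lambda V^\perp$, so that
$V^\perp\cap\lambda V^\perp=(V+\lambda V)^\perp$. Thus $V^\perp$ and
$W^\perp$ again satisfy Eq.~\ref{ratio}, and they are similar if and only
if $V$ and $W$ are. We may therefore assume that $1\leq\dim V\leq 4$ and,
after scaling, that $1\in V\cap W$.

By Eq.~\ref{ratio}, each nonzero element of $W$ is a quotient of two
elements of $V$, and conversely. So $V$ and $W$ generate the same field $T$
over $F$, and $[T:F]\leq 2^{\dim V-1}$. If $[T:F]\leq 4$, then either
$V=T=W$, or $V$ and $W$ are hyperplanes of $T$. In both cases, they are
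similar.

It remains to treat the case where $T=L$ has degree $8$. Then $V$ has a
basis $1,x,y,z$ with $x,y,z$ independent over $F$. The linear map
$$\mu:{\textstyle\bigwedge^2}V\to L/F,\qquad v\wedge v'\mapsto vv'+F,$$
is well defined and injective. Since $v/v'\in F^*vv'$, every element of
$W/F$ is the image of a decomposable bivector. A $3$-dimensional space of
decomposable bivectors in $\bigwedge^2V$ is a plane on the Klein quadric.
So it equals $v\wedge V$ for some $v\neq 0$, or $\bigwedge^2V'$ for some
hyperplane $V'$ of $V$. In the second case, write $V'=v(F+Fx'+Fy')$. Then
$W=F(x',y')$ is a field of degree $4$, contrary to $T=L$. In the first
case, $W=F+vV=vV$, because $v^2\in F^*$.
\end{proof}

\section{Defects and separable extensions}

In this section, $p$ is again arbitrary unless we say otherwise.

\begin{notation}\label{sepnota}
Let $F'/F$ be a separable field extension of degree $k\geq 2$ with basis
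$\theta_1=1,\theta_2,\ldots,\theta_k$. We use \ref{nota} with $j\geq 1$,
$l=j+k-1$, $M=T\otimes_FF'$ and
$$\iota(1\otimes\theta_i)=\beta_{j+i-1}\qquad(1\leq i\leq k).$$
The algebra $M$ is isomorphic to the field $T'=TF'\subseteq (F')^{1/p}$. So
an $F'$-subspace $X$ of $M$ is also a root space over $F'$, and $d_K(X)$ is
defined for all extensions $K/F'$.
\end{notation}

\begin{lem}\label{see}
In the situation of \ref{sepnota}, let $K$ be a field with
$F'\subseteq K\subseteq T'$. Then there is a finite extension $E/K$ such
that
$$d_E(V(X))=j\,[T':K]+d_K(X)$$
for all $F'$-subspaces $X$ of $M$.
\end{lem}

\begin{proof}
Put $\eta_i=\beta_{j+i-1}-\theta_i\beta_j$ for $2\leq i\leq k$, and let
$E=K(\eta_2,\ldots,\eta_k)$. As $T'/T$ is separable,
$\beta_1,\ldots,\beta_l$ are independent over $T'$. The $l$ elements
$\beta_1,\ldots,\beta_j,\eta_2,\ldots,\eta_k$ of $(F')^{1/p}$ generate the
same field over $T'$, so they are independent over $T'$ as well.

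It follows that $T_E=T'(\eta_2,\ldots,\eta_k)$ has degree $p^{k-1}$ over
$T'$. Since $[E:K]\leq p^{k-1}$, the fields $E$ and $T'$ are linearly
disjoint over $K$. It also follows that $\beta_0,\ldots,\beta_j$ are
linearly independent over $T_E$. In particular, $d_E(U)=j\,[T':K]$.

The space $EU$ contains $T_E$, because $j\geq 1$. Hence for
$x=\sum t_i\theta_i\in T'$ with $t_i\in T$, we have
$$\iota(x)=x\beta_j+\sum_{i=2}^kt_i\eta_i\equiv x\beta_j\bmod EU.$$
So $EV(X)/EU$ is isomorphic to the $E$-span of $X$ in the field $T_E$. By
linear disjointness, this span has dimension $d_K(X)$.
\end{proof}

\begin{theorem}\label{twist}
Let $F'/F$ be a separable quadratic field extension in characteristic $2$.
Let $n\geq 8$ be even, $n\neq 10$, and assume that
$[F:F^2]\geq 2^{\lfloor n/4\rfloor+2}$. Then there are anisotropic totally
singular quadratic forms $\phi,\psi$ of dimension $n$ over $F$ with the
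following properties.
\begin{enumerate}
\item[(i)] $i_d(\phi_E)=i_d(\psi_E)$ for every extension $E/F$ that admits
no $F$-embedding $F'\to E$.
\item[(ii)] $\phi$ and $\psi$ are not Vishik equivalent. In particular,
they are not similar.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $F'=F(\theta)$ with $\ol\theta=\theta+1$, and use \ref{sepnota} with
the basis $1,\theta$. We will take for $\phi$ and $\psi$ the anisotropic
forms with root spaces $V(X)$ and $V(\ol X)$, where $X$ is an $F'$-subspace
of $T'$. Their dimension is $j[T:F]+2\dim_{F'}X$.

Property (i) holds for any such choice. Indeed, if $F'$ does not embed in
$E$, then it does not embed in the purely inseparable extension $T_E$ of
$E$. So $M_E=T_E\otimes_FF'$ is a field. It has no nonzero element of norm
$0$, and Proposition \ref{exchange} applies.

By Lemma \ref{see}, property (ii) holds as soon as $d_K(X)\neq d_K(\ol X)$
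for some field $K$ between $F'$ and $T'$. Let $T=F(\alpha_1,\alpha_2)$ be
of degree $4$, or let $T=F(\alpha_1,\alpha_2,\alpha_3)$ be of degree $8$.
Put
$$\gamma=\alpha_1+\theta\alpha_2,\qquad K=F'(\gamma).$$
Since $\gamma+\ol\gamma=\alpha_2$, the elements $\gamma,\ol\gamma$ (resp.\
$\gamma,\ol\gamma,\alpha_3$) generate $T'$ and are independent over $F'$.
This gives the values in the following table.
$$\begin{array}{c|l|c|c|c}
[T:F]&\mbox{$F'$-basis of $X$}&d_K(X)&d_K(\ol X)&\dim V(X)\\ \hline
4&1,\ \gamma&1&2&4j+4\\
8&1,\ \gamma,\ \alpha_3&2&3&8j+6\\
8&1,\ \gamma,\ \alpha_3,\ \gamma\alpha_3,\ \ol\gamma&3&4&8j+10
\end{array}$$
As $j$ runs through the positive integers, the last column takes all even
values $n\geq 8$ other than $10$. The first row requires $j+3$ independent
elements of $F^{1/2}$, and the other two require $j+4$. In each case, this
number is at most $\lfloor n/4\rfloor+2$.
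\end{proof}

The extensions in (i) include all purely inseparable extensions, all
extensions of odd degree, and the function fields of all geometrically
irreducible varieties over $F$.

\begin{exam}
Let $\theta^2+\theta=c$, and let $a,b,u,v\in F$ be $2$-independent. For
$n=8$, take $\alpha_1,\alpha_2,\beta_1,\beta_2$ to be their square roots.
The space $X$ has the $F$-basis $1,\theta,\gamma,\theta\gamma$, where
$\theta\gamma=c\alpha_2+\theta(\alpha_1+\alpha_2)$. One obtains $\ol X$ by
replacing $\alpha_1$ with $\alpha_1+\alpha_2$. Hence
\begin{align*}
\phi&=\qf{1,a,b,ab,\,u,\,v,\,au+bv,\,c^2bu+(a+b)v},\\
\psi&=\qf{1,a,b,ab,\,u,\,v,\,(a+b)u+bv,\,c^2bu+av}.
\end{align*}
For $F=\FF_2(a,b,u,v)$ and $c=1$, these are the forms in Eq.~\ref{introex}.
\end{exam}

\begin{remark}
Over a separable closure of $F$, the norm form of every quadratic \'etale
algebra is isotropic. Hence the exceptional lines in Proposition
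\ref{exchange} cannot be avoided by any choice of $A$. This is the reason
why Theorem \ref{twist} stops short of a counterexample for full Vishik
equivalence in characteristic $2$.
\end{remark}

Finally, we show that separable extensions of any degree can be detected by
a single form.

\begin{theorem}\label{detect}
Let $F'/F$ be a separable field extension of degree $k\geq 2$ in
characteristic $p$, and assume that $[F:F^p]\geq p^{2k+1}$. Then there is an
anisotropic $p$-form $\phi$ of dimension $p^{k+1}+2k$ over $F$ with the
following properties.
\begin{enumerate}
\item[(i)] $i_d(\phi_E)=2k-2$ for some finite extension $E/F$.
\item[(ii)] Every extension $E/F$ with $i_d(\phi_E)=2k-2$ admits an
$F$-embedding $F'\to E$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use \ref{sepnota} with $j=1$ and with a field
$T=F(\alpha_0,\ldots,\alpha_k)$ of degree $p^{k+1}$. This requires $2k+1$
independent elements, and $U=T$. Put
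$$\gamma=\theta_1\alpha_1+\ldots+\theta_k\alpha_k,\qquad X=F'+F'\gamma,$$
and let $\phi$ be the anisotropic form with root space $V(X)$. The
condition $i_d(\phi_E)=2k-2$ is equivalent to
\begin{equation}\label{value}
d_E(V(X))=p^{k+1}+2.
\end{equation}

(i) Apply Lemma \ref{see} with $K=F'$.

(ii) Assume Eq.~\ref{value}. If $[T_E:E]\leq p^k$, then
$d_E(V(X))\leq p^k+2k$, and this is less than $p^{k+1}+2$ because
$2k-2<2^k$. So $[T_E:E]=p^{k+1}$. By Lemma \ref{formula}, the image of $EX$
in $M_E/\Lambda_E$ has dimension $2$. In particular, $\Lambda_E\neq M_E$.
Choose a nonzero $T_E$-linear map $f:M_E\to T_E$ that vanishes on
$\Lambda_E$. Then $\dim_Ef(EX)\leq 2$.

Let $\widetilde E$ be a separable closure of $E$, and let $\Sigma$ be the
set of $F$-embeddings $F'\to\widetilde E$. The algebra
$\widetilde T=\widetilde E\otimes_ET_E$ is a field. For $\sigma\in\Sigma$,
put
$$\gamma_\sigma=\sum_{i=1}^k\sigma(\theta_i)\alpha_i,\qquad
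X_\sigma=\widetilde E+\widetilde E\gamma_\sigma\subseteq\widetilde T.$$
The matrix $(\sigma(\theta_i))$ is invertible, and the $\alpha_i$ are
independent over $\widetilde E$. Hence the $\gamma_\sigma$ are independent
over $\widetilde E$. Since $X$ is an $F'$-subspace, the idempotents of
$\widetilde E\otimes_FF'$ give decompositions
$$\widetilde E\otimes_EM_E=\prod_{\sigma\in\Sigma}\widetilde T,\qquad
\widetilde E\otimes_EEX=\prod_{\sigma\in\Sigma}X_\sigma.$$
The extension of $f$ has the form $(x_\sigma)\mapsto\sum c_\sigma x_\sigma$
with $c_\sigma\in\widetilde T$, not all zero, and
$$\dim_{\widetilde E}\sum_{\sigma\in\Sigma}c_\sigma X_\sigma\leq 2.$$

Suppose that $c_\sigma$ and $c_\tau$ are both nonzero for some
$\sigma\neq\tau$. Then $c_\sigma X_\sigma=c_\tau X_\tau$. So $\gamma_\tau$
is a quotient of two elements of $X_\sigma$, and it lies in
$\widetilde E(\gamma_\sigma)$. This contradicts independence. Therefore
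exactly one $c_\sigma$ is nonzero. As $f$ is defined over $T_E$, the set of
all $\sigma$ with $c_\sigma\neq 0$ is stable under
$\Gal(\widetilde E/E)$. Its only element is thus fixed by this group, which
means that it maps $F'$ into $E$.
\end{proof}

The full splitting pattern of a $p$-form $\phi$ over $F$ is the set of the
numbers $\dim\phi-i_d(\phi_E)$, where $E$ runs through all extensions of
$F$.

\begin{cor}
Let $F$ be a field of characteristic $p$ that is not separably closed, and
suppose that $[F:F^p]$ is infinite. Then there is a $p$-form over $F$ whose
full splitting pattern contains a value that is not attained over any
extension in which $F$ is separably algebraically closed. In particular,
this value is not attained over any purely inseparable extension of $F$.
\end{cor}

\begin{proof}
Apply Theorem \ref{detect} to any nontrivial finite separable extension of
$F$.
\end{proof}

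\end{document}
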